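\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\E{{\mathbb E}}
\def\PP{{\mathbb P}}
\def\cS{{\mathcal S}}
\def\cP{{\mathcal P}}
\def\cL{{\mathcal L}}
\def\1{{\bf 1}}
\def\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title{\bf On the average value of the least common multiple of many positive integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the sum $\sum_{n_1,\ldots,n_k\le x}[n_1,\ldots,n_k]^r$ when $k$ grows with $x$. For $r>0$ we prove an asymptotic formula that holds uniformly for $2\le k\le x^c$. The formula obtained by Hilberdink and T\'oth for fixed $k$ remains true for $k\le\exp(b\sqrt{\log x\log\log x})$ if $b<1/\sqrt2$, and this constant is best possible. For $k\le(\log x)^A$ the best exponent in its relative error is $\min(1,1/A)$. The same results hold for the number of pairwise coprime $k$-tuples. For $-1<r<0$ the threshold is much lower, at $k=(\log x)^{(1+r)/|r|+o(1)}$. The main tool is an expansion of the sum around the $k$-th power of a sum in one variable.
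\end{abstract}

\section{Introduction}

Throughout, $p$ is a prime, $\nu_p(n)$ is the exponent of $p$ in $n$, $\mu$ is the M\"obius function and $*$ is Dirichlet convolution. We write $[n_1,\ldots,n_k]$ for the least common multiple, $\gamma$ for Euler's constant and $\omega$ for Buchstab's function. For $k\ge2$ and large $x$ we put
\[
u=\frac{\log x}{\log k},\qquad \cL(x)=\exp\sqrt{\log x\log\log x}.
\]

The moments of the lcm of two integers were found by Diaconis and Erd\H os \cite{DE}. For fixed $k\ge2$ and $r>-1$, Hilberdink and T\'oth \cite{HT} proved that
\begin{equation}\label{HT}
\sum_{n_1,\ldots,n_k\le x}[n_1,\ldots,n_k]^r\sim C_{r,k}\frac{x^{k(r+1)}}{(r+1)^k},
\end{equation}
where $C_{r,k}$ is the Euler product \eqref{Crk} below. Their relative error is $O_k(x^{-1/2+\eps})$ for $r\ge0$, and they asked for the best possible one. The corresponding formula for pairwise coprime $k$-tuples, with relative error $O_k((\log x)^{k-1}/x)$, is due to T\'oth \cite{T}; see also \cite{RH}. The distribution of the lcm was studied by Bostan, Marynych and Raschel \cite{BMR} and by Kim \cite{K}. All these results concern fixed $k$.

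For a growing number of integers, the typical size of the logarithm of the lcm was determined by Cilleruelo, Ru\'e, \v Sarka and Zumalac\'arregui \cite{CRSZ}, and limit theorems were proved in \cite{AKM,BIM}. These results do not give the average of the lcm, which comes from rare tuples. We know of no asymptotic formula for this average when $k$ is large in terms of $x$.

We prove such a formula for $k$ up to a fixed power of $x$, and we determine the range of $k$ in which \eqref{HT} is true. For $r>0$ the reason for its eventual failure is as follows. The tuples that dominate the sum consist mostly of integers with few prime factors below $k$. By Maier's phenomenon \cite{M}, the number of such integers up to $x$ can differ from its expected value by a proportion of about $u^{-u}$. Each of the $k$ variables contributes this discrepancy, so \eqref{HT} breaks down when $k$ reaches about $u^u$.

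The difficulty is to control the interaction of the variables with an error that does not grow with $k$. Two ideas are borrowed. Equations \eqref{saddle} below are the Bethe equations of statistical mechanics, and the identity in Lemma \ref{L4} is a form of the loop series of Chertkov and Chernyak \cite{CC}; our task is to bound that series. The oscillation argument follows the approach of Friedlander, Granville, Hildebrand and Maier \cite{FGHM} and of Granville and Soundararajan \cite{GS}.

\section{Main results}

Fix $0<r\le\infty$ and $a\ge0$. All constants may depend on $r$, $a$ and $\eps$, but not on $k$. Let
\[
G(n_1,\ldots,n_k)=\left(\frac{[n_1,\ldots,n_k]}{n_1\cdots n_k}\right)^r,\qquad
S_k(x)=\sum_{n_1,\ldots,n_k\le x}(n_1\cdots n_k)^aG(n_1,\ldots,n_k).
\]
For $a=r$ this is the sum in \eqref{HT}. For $r=\infty$, $G$ is the indicator of pairwise coprimality, and we put $p^{-r}=0$. Write $G_p(\nu_1,\ldots,\nu_k)=G(p^{\nu_1},\ldots,p^{\nu_k})$ and
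\begin{equation}\label{Crk}
C_{r,k}=\prod_p\Big(1-\frac1p\Big)^k\sum_{\nu_1,\ldots,\nu_k\ge0}\frac{G_p(\nu_1,\ldots,\nu_k)}{p^{\nu_1+\cdots+\nu_k}},\qquad
X=\frac{x^{a+1}}{a+1},\qquad R_k(x)=\frac{S_k(x)}{C_{r,k}X^k}.
\end{equation}
Thus \eqref{HT} says that $R_k(x)\to1$.

Call a multiplicative function $\tau$ \emph{admissible} if $1/2\le\tau(q)\le2$ for all prime powers $q$, and $\tau(q)=1$ for $q>\sqrt x$. Given such a $\tau$, put $m_p(\nu)=\tau(p^\nu)p^{-\nu}$ and
\[
Y_p(\nu)=\sum_{\nu_2,\ldots,\nu_k\ge0}G_p(\nu,\nu_2,\ldots,\nu_k)\,m_p(\nu_2)\cdots m_p(\nu_k).
\]
Let $w$ be the multiplicative function with $w(p^\nu)=Y_p(\nu)/Y_p(0)$, and let
\[
Z_p=\sum_{\nu\ge0}m_p(\nu)Y_p(\nu),\qquad L_p=\sum_{\nu\ge0}m_p(\nu)w(p^\nu),\qquad W(y)=\sum_{n\le y}n^aw(n).
\]
We write $W_p(y)$ for the last sum restricted to $p\nmid n$.

\begin{theorem}\label{Th1}
There is $c>0$ such that the following holds for all large $x$ and $2\le k\le x^c$. There is an admissible $\tau$ satisfying
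\begin{equation}\label{saddle}
\tau(q)=q^{a+1}\,\frac{W_p(x/q)}{W_p(x)}\qquad(q=p^\nu\le\sqrt x),
\end{equation}
and for every such $\tau$,
\[
S_k(x)=\left(1+O\Big(\frac1{\log x}\Big)\right)W(x)^k\prod_p\frac{Z_p}{L_p^k}.
\]
\end{theorem}

The function $\tau$ plays the part of a saddle point. The local factors are elementary. For example, if $r=\infty$ and $t_p=\sum_{\nu\ge1}m_p(\nu)$, then $Z_p=1+kt_p$ and $w(p^\nu)=1/(1+(k-1)t_p)$ for $\nu\ge1$.

For smaller $k$ the choice $\tau=1$ gives an explicit formula. Let $V$ be the mean value of $w$, and define $\Delta(x)$ by
\[
W(x)=VX\,(1+\Delta(x)).
\]
For $r=\infty$ and $\tau=1$ we have $w(n)=\prod_{p\mid n}(p-1)/(p+k-2)$.

\begin{theorem}\label{Th2}
Let $\tau=1$, $0<\eps<1$ and $E_j=\max(u^{-ju},1/x)$. If $x$ is large and $2\le k\le\exp((\log x)^{2/3})$, then $|\Delta(x)|\le E_1^{1-\eps}$ and
\[
\left|\frac{R_k(x)}{(1+\Delta(x))^k}-1\right|\le\exp\big(kE_2^{1-\eps}\big)-1.
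\]
\end{theorem}

\begin{theorem}\label{Th3}
Let $\tau=1$ and $0<\eps<1$. If $y$ is large and $(\log y)^{1+\eps}\le k\le\exp((\log y)^{2/3})$, then for each choice of sign there is $x\in[y^{1-\eps},y^{1+\eps}]$ with
\[
\pm\Delta(x)\ge u^{-(1+\eps)u}.
\]
\end{theorem}

These two theorems give the range of validity of \eqref{HT} and the size of its error.

\begin{corollary}\label{Cor1}
Let $b>0$ be fixed, and let $x\to\infty$ with $2\le k\le\cL(x)^b$.

{\rm (i)} If $b<1/\sqrt2$, then $R_k(x)\to1$ uniformly, and $R_k(x)=1+O_b(kE_1^{1-\eps})$.

{\rm (ii)} If $b>1/\sqrt2$, then $\liminf R_k(x)=0$ and $\limsup R_k(x)=\infty$, the limits being taken over all such pairs $(k,x)$.

{\rm (iii)} If $b<1$, then $S_k(x)\sim C_{r,k}(W(x)/V)^k$ uniformly, where $\tau=1$.
\end{corollary}

\begin{corollary}\label{Cor2}
Let $A>0$. Uniformly for $2\le k\le(\log x)^A$,
\[
R_k(x)=1+O_A\big(x^{-\min(1,1/A)+\eps}\big),
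\]
and $\min(1,1/A)$ cannot be replaced by a larger number.
\end{corollary}

When $k$ is a power of $x$, formula \eqref{HT} is in general wrong by a factor exponential in $k$.

\begin{theorem}\label{Th4}
If $x\to\infty$ and $u\to u_0\in(1,\infty)$, then $R_k(x)^{1/k}\to e^\gamma\omega(u_0)$.
\end{theorem}

Finally we treat negative exponents, with the same definitions of $S_k(x)$ and $R_k(x)$.

\begin{theorem}\label{Th5}
Let $-1<r<0$, $a>-1$ and $\eps>0$. As $x\to\infty$, we have $R_k(x)\to1$ uniformly for $2\le k\le(\log x)^{(1+r)/|r|-\eps}$, and $R_k(x)\to0$ uniformly for $k\ge(\log x)^{(1+r)/|r|+\eps}$.
\end{theorem}

\begin{remark}
{\rm Two questions are not settled here. For $k>x^c$ we obtain only Theorem \ref{Th4}, and not an asymptotic formula for $S_k(x)$. For fixed $k$ we determine the error only up to a factor $x^\eps$. For $k=2$, $r=\infty$ and $a=0$, finding its exact order is the classical problem of the error term for $\sum_{n\le x}\varphi(n)$.}
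\end{remark}

\section{Proofs}

Until the proof of Theorem \ref{Th5} we assume $0<r\le\infty$ and $a\ge0$. The lemmas hold uniformly in the admissible function $\tau$. The letter $C$ denotes positive constants, not always the same. We write $\varrho=p^{-r}$, so that $G_p=\varrho^{\,\sum\nu_i-\max\nu_i}$, with $0^0=1$.

\begin{lemma}\label{L1}
Let $\theta_p=1-1/Y_p(0)$. Then $k/(p+k)\ll\theta_p\le\min(1,4k/p)$,
\[
w(p)=1-(1-\varrho)\theta_p,\qquad 1\ge w(p)\ge w(p^2)\ge\cdots\ge1-\theta_p>0.
\]
\end{lemma}

\begin{proof}
Let $M=\max(\nu_2,\ldots,\nu_k)$. Then $G_p(\nu,\nu_2,\ldots,\nu_k)=\varrho^{\min(\nu,M)}G_p(0,\nu_2,\ldots,\nu_k)$. Hence $w(p^\nu)$ is the mean of $\varrho^{\min(\nu,M)}$ for a probability measure under which $M=0$ has probability $1/Y_p(0)$. This gives the statements on $w$. Those on $\theta_p$ follow from
\[
1+\frac{k-1}{2p}\le Y_p(0)\le\Big(1+\frac2{p-1}\Big)^{k-1}\le e^{4k/p}.\qedhere
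\]
\end{proof}

Put $M_p=\sum_{\nu\ge0}w(p^\nu)p^{-\nu}\in[1,2]$ and $A(\xi)=\sum_p\theta_pp^{\xi-1}$. By Lemma \ref{L1},
\begin{equation}\label{VA}
V=\prod_p\Big(1-\frac1p\Big)M_p\ge\prod_p\Big(1-\frac{\theta_p}p\Big)\gg\frac1{\log k},\qquad A(\xi)\ll k^\xi\log\log3k,
\end{equation}
the last bound holding for $0\le\xi<1$ bounded away from $1$. For a finite set $\cS$ of primes, let $w_\cS(n)=0$ if $n$ has a prime factor in $\cS$, and $w_\cS(n)=w(n)$ otherwise. Put $V_\cS=V/\prod_{p\in\cS}M_p$, and define $\Delta_\cS(y)$ for $y>0$ by
\[
W_\cS(y):=\sum_{n\le y}n^aw_\cS(n)=V_\cS\frac{y^{a+1}}{a+1}\big(1+\Delta_\cS(y)\big).
\]

\begin{lemma}\label{L2}
We have
\begin{align}
\Delta_\cS(y)&\ll4^{|\cS|}y^{-\xi}e^{A(\xi)}\log k&&(y>0,\ 0\le\xi<1),\label{rankin}\\
\Delta_\cS(y)&\ll4^{|\cS|}y^{-1/(8\log k)}&&(y\ge k^{220}).\label{fund}
\end{align}
\end{lemma}

\begin{proof}
Let $h=\mu*w_\cS$. By Lemma \ref{L1}, $\sum_{\nu\ge1}|h(p^\nu)|$ is at most $\theta_p$ if $p\notin\cS$, and it equals $1$ if $p\in\cS$. Also $\sum_dh(d)/d=V_\cS\ge2^{-|\cS|}V$. We obtain \eqref{rankin} by inserting
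\begin{equation}\label{power}
\Big|\sum_{n\le t}n^a-\frac{t^{a+1}}{a+1}\Big|\le\min(t^a,t^{a+1})\le t^{a+1-\xi}
\end{equation}
in $W_\cS(y)=\sum_dh(d)d^a\sum_{n\le y/d}n^a$.

For \eqref{fund} we use the fundamental lemma of the sieve \cite[Lemma 6.3]{IK} in the following form. For $s\ge10$ there are upper and lower sieve weights $\lambda_d^\pm$ for the primes $p\le z$, bounded by $1$ and supported on $d\le z^s$, such that
\[
\sum_d\lambda_d^\pm g(d)=(1+O(e^{-s}))\prod_{p\le z}(1-g(p))
\]
for every multiplicative $g$ with $0\le g(p)\le1/p$.

Take $z=k^2$. Let $v(n)=\prod_{p\le z}w_\cS(p^{\nu_p(n)})$, with mean value $V'$. Choose independent random $J_p\in\{1,2,\ldots,\infty\}$ such that $J_p>\nu$ has probability $w_\cS(p^\nu)$. Then $v(n)$ is the probability that $p^{J_p}\nmid n$ for all $p\le z$. For each outcome we sieve by these conditions, with $g(p)=p^{-J_p}$ and level $\sqrt t$. By \eqref{power} each remainder is at most $t^a$. Averaging over the outcomes gives, with $\beta=1/(8\log k)<1/5$,
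\[
\sum_{n\le t}n^av(n)=V'\frac{t^{a+1}}{a+1}+O\big(V't^{a+1-\beta}+k^{10}t^{a+3/4}\big)
\]
for $t\ge k^{40}$. For $0<t<k^{40}$ this is trivial.

Now $w_\cS=v*h'$, where $h'$ is the restriction of $h$ to the integers with no prime factor up to $z$. Since $\theta_p\le4p^{-1/2}$ for $p>z$, we have $\sum_d|h'(d)|d^{-3/4}\ll2^{|\cS|}$ and $V'\ll2^{|\cS|}V_\cS$. Therefore $\Delta_\cS(y)\ll4^{|\cS|}(y^{-\beta}+k^{11}y^{-1/4})$, which gives \eqref{fund}.
\end{proof}

We next measure the dependence between the variables at one prime. Consider the symmetric probability measure
\[
\PP_p(\nu_1,\ldots,\nu_k)=Z_p^{-1}G_p(\nu_1,\ldots,\nu_k)\,m_p(\nu_1)\cdots m_p(\nu_k),
\]
whose one-dimensional marginal is $\pi_p(\nu)=m_p(\nu)w(p^\nu)/L_p$. Writing $\E$ for the mean under $\PP_p$ and $\delta_\nu$ for a point mass, define the signed measures
\[
\kappa_{p,l}=\E\bigotimes_{i=1}^l(\delta_{\nu_i}-\pi_p)\qquad(1\le l\le k).
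\]
Then $\kappa_{p,1}=0$, and $\kappa_{p,l}$ sums to zero in each of its variables.

Fix $0<\alpha<1/2$, on which constants may now depend. For $0\le\xi\le\alpha$ put $K=k^\xi$ and
\[
\Omega(q)=q^\xi\quad(1\le q\le k),\qquad\Omega(q)=K(q/k)^\alpha\quad(q>k).
\]
Thus $\Omega(q)\ge q^\xi$, and $\Omega(q)/\sqrt q$ decreases. We use the norm
\[
\|\kappa\|=\sum_{\nu_1,\ldots,\nu_l\ge0}|\kappa(\nu_1,\ldots,\nu_l)|\,\Omega(p^{\nu_1})\cdots\Omega(p^{\nu_l}),
\]
and we put
\[
D_m=\frac{K^2}{\log k}+\sum_{p\le k}\min\Big(\frac mk,\,p^{-1-r}\Big)^{1-2\xi}.
\]

\begin{lemma}\label{L3}
Let $2\le m\le k$. There are numbers $s_p$ with $\sum_ps_p^2\ll D_m/k$ such that $\|\kappa_{p,l}\|\le(s_p\sqrt l\,)^l$ for all $p$ and $2\le l\le m$.
\end{lemma}

\begin{proof}
We start from the identity
\begin{equation}\label{mix}
G_p=\prod_i\varrho^{\nu_i}+(1-\varrho)\sum_{j\ge1}\ \sum_{i_0:\,\nu_{i_0}\ge j}\varrho^{\nu_{i_0}-j}\int_0^1\prod_{i\ne i_0}\varrho^{\nu_i}\big(1-t\1_{\nu_i\ge j}\big)\,dt.
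\end{equation}
Indeed, $N\int_0^1(1-t)^{N-1}dt=1$ for $N\ge1$. So the sum over $i_0$ is $\varrho^{\sum\nu_i-j}$ if $j\le\max\nu_i$ and $0$ otherwise, and the sum over $j$ telescopes.

For $j\ge0$ let $\sigma_j$ be the probability measure on $\nu\ge j$ proportional to $m_p(\nu)\varrho^{\nu-j}$. For $j\ge1$ let $y_j=\sigma_0\{\nu\ge j\}$. Then
\[
\|\sigma_j\|\ll\Omega(p^j),\qquad y_j\ll p^{-j(1+r)},\qquad y_j\le1-\sigma_0(0)\le2/3.
\]
Identity \eqref{mix} describes $\PP_p$ as a mixture of product measures, indexed by a random level $j\ge0$. If $j=0$, the coordinates are independent with law $\sigma_0$, and we put $y=0$. If $j\ge1$, we choose $i_0$ uniformly and, independently, $y=ty_j\in[0,y_j]$ with density proportional to $(1-y)^{k-1}$ (with $y=0$ if $y_j=0$). The coordinates are then independent, $\nu_{i_0}$ has law $\sigma_j$, and the others have law
\[
\sigma'=\frac{\sigma_0-y\sigma_j}{1-y}=\sigma_0+\frac y{1-y}(\sigma_0-\sigma_j).
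\]

Let $b_p=K/k$ for $p\le k$, and $b_p=\Omega(p)/p$ for $p>k$. A level $j\ge1$ has probability at most $k\,\pi_p\{\nu\ge j\}\ll k/p^j$. Separating the levels with $p^j\le k$ from the others, we obtain
\begin{equation}\label{owner}
\frac1k\,\E\big(\1_{j\ge1}\Omega(p^j)\big)\ll b_p,\qquad
\|\sigma'-\sigma_0\|\ll y\,\Omega(p^j)\ll b_p+Y,
\end{equation}
where $Y=y^{1-\xi}\1_{p\le k}$. In the last step we used $y\ll p^{-j}$.

Given $j\ge1$, the variable $y$ is stochastically smaller than one with density $k(1-y)^{k-1}$ on $[0,1]$, whose $l$-th moment is at most $(l/k)^l$. Hence, for $1\le l\le m$,
\begin{equation}\label{moment}
\E(Y^l\mid j)^{1/l}\ll\1_{p\le k}\min\Big(\frac lk,\,p^{-1-r}\Big)^{1-\xi}\le e_p\sqrt l,
\end{equation}
where $e_p^2=k^{-1}\1_{p\le k}\min(m/k,\,p^{-1-r})^{1-2\xi}$.

Put $s=b_p+e_p\ll1$. By \eqref{owner} and \eqref{moment}, $\|\pi_p-\sigma_0\|\ll s$. Now condition on $j,y,i_0$ in the definition of $\kappa_{p,l}$. This replaces each $\delta_{\nu_i}$ by the conditional law of $\nu_i$. Since $i_0\le l$ has probability $l/k$, we get
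\[
\|\kappa_{p,l}\|\le C^l\Big(\E(s+Y)^l+\frac lk\,\E\big(\1_{j\ge1}\Omega(p^j)(s+Y)^{l-1}\big)\Big)\le(Cs\sqrt l\,)^l,
\]
using first \eqref{moment} and then \eqref{owner}. Finally $\sum_pb_p^2\ll K^2/(k\log k)$, because $\alpha<1/2$. So we may take $s_p=Cs$.
\end{proof}

Choose $n\le x$ with probability $n^aw(n)/W(x)$. For a finite set $\cS$ of primes, let $\phi_\cS$ be the density of the law of $(\nu_p(n))_{p\in\cS}$ with respect to $\bigotimes_{p\in\cS}\pi_p$. With $d=\prod_{p\in\cS}p^{\nu_p}$,
\begin{equation}\label{phi}
\phi_\cS=\frac{d^aw(d)W_\cS(x/d)}{W(x)\prod_{p\in\cS}\pi_p(\nu_p)}
=\frac{1+\Delta_\cS(x/d)}{\tau(d)\,(1+\Delta(x))}\prod_{p\in\cS}\frac{L_p}{M_p}.
\end{equation}
We shall also need the inequality
\begin{equation}\label{gauss}
\sum_{l\ge2}\big(t/\sqrt l\,\big)^l\le(2+t^2)(e^{t^2}-1)\le e^{3t^2}-1\qquad(t\ge0).
\end{equation}
It holds because the terms $l=2n$ and $l=2n+1$ together are at most $(2+t^2)t^{2n}/n!$.

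\begin{lemma}\label{L4}
Let $\cP$ be a finite set of primes containing all $p\le x$. Then
\[
S_k(x)=W(x)^k\prod_{p\in\cP}\frac{Z_p}{L_p^k}\cdot\Big(1+\sum_{m=2}^k\binom kmT_m\Big),
\]
where the numbers $T_m$ do not depend on $\xi$ and have the following property. Suppose that $\eta,\Lambda>0$, and that for every nonempty $\cS\subseteq\cP$ there is a constant $c_\cS$ with
\begin{equation}\label{hyp}
|\phi_\cS-c_\cS|\le\eta\,\Lambda^{|\cS|}\prod_{p\in\cS}\Omega(p^{\nu_p}).
\end{equation}
Then $|T_m|\le\eta^m\exp(C\Lambda^2m^2D_m/k)$.
\end{lemma}

\begin{proof}
We have $\phi_\cP=\1_{d\le x}\,d^{a+1}\tau(d)^{-1}W(x)^{-1}\prod_{p\in\cP}L_p$. Therefore
\[
S_k(x)=W(x)^k\prod_{p\in\cP}\frac{Z_p}{L_p^k}\cdot\int\prod_{i=1}^k\phi_\cP\big((\nu_{p,i})_{p\in\cP}\big)\,d\bigotimes_{p\in\cP}\PP_p.
\]
Expand $\PP_p=\E\bigotimes_i(\pi_p+(\delta_{\nu_i}-\pi_p))$. This gives a sum over subsets $I_p\subseteq\{1,\ldots,k\}$, with $\kappa_{p,|I_p|}$ in the coordinates $I_p$ and $\pi_p$ in the others. Let $\cS_i=\{p:i\in I_p\}$. Integrating out the other coordinates turns the integral into
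\[
\sum_{(I_p)}\int\prod_{i=1}^k\phi_{\cS_i}\,d\bigotimes_{p:\,I_p\ne\emptyset}\kappa_{p,|I_p|},
\]
where $\phi_\emptyset=1$. Terms with some $|I_p|=1$ vanish. Let $T_m$ be the sum of the terms with $\bigcup_pI_p=\{1,\ldots,m\}$. The identity follows by symmetry.

In each term of $T_m$ we may replace $\phi_{\cS_i}$ by $\phi_{\cS_i}-c_{\cS_i}$ for all $i\le m$, since the $\kappa_{p,l}$ sum to zero in each variable. Apply \eqref{hyp}, and then drop the condition on $\bigcup_pI_p$. This gives
\[
|T_m|\le\eta^m\prod_p\Big(1+\sum_{l=2}^m\binom ml\Lambda^l\|\kappa_{p,l}\|\Big)
\le\eta^m\prod_p\Big(1+\sum_{l\ge2}\Big(\frac{em\Lambda s_p}{\sqrt l}\Big)^l\Big).
\]
Now use \eqref{gauss} and Lemma \ref{L3}.
\end{proof}

All our bounds for $T_m$ will be uniform in $\cP$. Since $Z_pL_p^{-k}=1+O_k(p^{-2})$, we may afterwards let $\cP$ exhaust the primes.

\begin{proof}[Proof of Theorem {\rm\ref{Th1}}]
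Let $c\le1/440$. The right side of \eqref{saddle} equals
\[
\frac{1+\Delta_{\{p\}}(x/q)}{1+\Delta_{\{p\}}(x)}.
\]
If $c$ is small, then by \eqref{fund} this is $1+O(e^{-u/16})$ and lies in $[1/2,2]$, for every admissible $\tau$. It depends continuously on the finitely many values $\tau(q)$, $q\le\sqrt x$. Brouwer's fixed point theorem therefore gives a solution of \eqref{saddle}. For every solution, $\tau(q)$ and $L_p/M_p$ are $1+O(e^{-u/16})$.

Take
\[
\alpha=\frac14,\qquad\xi=\frac{6\log\log x}{\log x},\qquad\eta_0=e^{-u/16}+(\log x)^{-2}.
\]
If $d\le\sqrt x$, then \eqref{fund} and \eqref{phi} give $|\phi_\cS-1|\le C^{|\cS|}\eta_0$. If $d>\sqrt x$, then the trivial bound $W_\cS(y)\le y^{a+1}$ and \eqref{VA} give
\[
|\phi_\cS-1|\le C^{|\cS|}\log x\le C^{|\cS|}\eta_0d^\xi.
\]
For $\cS=\{p\}$ more is true. By \eqref{saddle} and \eqref{phi}, $\phi_{\{p\}}(\nu)=\phi_{\{p\}}(0)$ whenever $p^\nu\le\sqrt x$, while $\Omega(p^\nu)\ge x^{1/9}$ for the other $\nu$. Take $c_{\{p\}}=\phi_{\{p\}}(0)$, and $c_\cS=1$ for $|\cS|\ge2$. It follows that for every $1\le\lambda\le k$, hypothesis \eqref{hyp} holds with
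\begin{equation}\label{two}
\eta=\eta_0\lambda^{-2},\qquad\Lambda=C\lambda.
\end{equation}

Fix $0<\eps_0<1/2$ with $(1+r)(1-2\eps_0)>1$. For large $x$ we have $2\xi\le\eps_0$, so the sum over $p$ in $D_m$ is $O((m/k)^{\eps_0})$. Moreover,
\[
\frac{K^2}{\log k}=u(\log x)^{12/u-1}\le u(\log x)^{-3/4}.
\]
The left side is bounded: this is clear for $u\le\sqrt{\log x}$, and for larger $u$ we have $K\ll1$. Hence
\[
D_m\ll d_m:=\min\Big(1,\ \frac{K^2}{\log k}+\Big(\frac mk\Big)^{\eps_0}\Big).
\]
Choose $\lambda^2=k/(md_m)$, so that $1\le\lambda\le k$. Lemma \ref{L4} and \eqref{two} give
\[
\binom km|T_m|\le\Big(\frac{ek}m\Big)^m\Big(\frac{\eta_0md_m}k\Big)^me^{Cm}\le(C\eta_0d_m)^m.
\]
We have $C\eta_0\le1/2$ if $c$ is small and $x$ is large. Since $d_m\le\min(1,md_1)$ and $d_1\ll\min(1,K^2/\log k)$, the sum over $m\ge2$ is
\[
\ll(\eta_0d_1)^2\ll\big(ue^{-u/16}(\log x)^{-3/4}+(\log x)^{-2}\big)^2\ll\frac1{\log x}.\qedhere
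\]
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{Th2}}]
Here $u\ge(\log x)^{1/3}$, so $\log k\le u^2$. Also $\log(1/E_j)\gg u$. Put $\eps'=\eps/2$. If $\xi\le1-\eps'$ and $k^\xi\le u^{1-\eps'}$, then \eqref{VA} and \eqref{rankin} give
\begin{equation}\label{small}
|\Delta_\cS(x/d)|\le4^{|\cS|}d^\xi x^{-\xi}e^{o(u)}.
\end{equation}
With $k^\xi=\min(u,k)^{1-\eps'}$ we have $x^{-\xi}=E_1^{1-\eps'}$, and the bound for $\Delta(x)$ follows.

Since $\tau=1$, we have $L_p=M_p$ and $\prod_pZ_pL_p^{-k}=C_{r,k}V^{-k}$. By Lemma \ref{L4} it remains to bound $\sum_m\binom km|T_m|$. Now take
\[
\alpha=\frac{1-\eps'}2,\qquad K=k^\xi=\min(u,\sqrt k\,)^{1-\eps'},
\]
so that $x^{-2\xi}=E_2^{1-\eps'}$. By \eqref{phi} and \eqref{small}, for every $\lambda\ge1$ hypothesis \eqref{hyp} holds with
\[
c_\cS=1,\qquad\eta=\lambda^{-1}x^{-\xi}e^{o(u)},\qquad\Lambda=4\lambda.
\]
Further, $D_m\ll D:=K^2\log\log3k$, where $D\ll k$ and $D=e^{o(u)}$.

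For $m\le8+k/D$ choose $\lambda^2=\max(1,k/(mD))$. Then $\Lambda^2m^2D/k\ll m$, so
\[
\binom km|T_m|\le\Big(x^{-\xi}e^{o(u)}\sqrt{k/m}\,\Big)^m.
\]
By \eqref{gauss} these terms sum to at most $\exp(kx^{-2\xi}e^{o(u)})-1$.

For $m>8+k/D$ use $\lambda=1$, and $\xi/3$ in place of $\xi$. With this choice $D_m\ll u^{2/3}\log\log3k=o(u)$. Since $\binom km\le(eD)^m$, we get
\[
\binom km|T_m|\le\big(x^{-\xi/3}e^{o(u)}\big)^m\le x^{-m\xi/4}.
\]
These terms sum to $O(x^{-2\xi})$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{Th3}}]
Let $U=\log y/\log k$, so that $(\log k)^{1/2}\le U\le k^{1/(1+\eps)}$. Fix $\xi_1\in(1/(1+\eps),1)$. Then $A(0)<U<A(\xi_1)$ by Lemma \ref{L1}. Choose $\xi\in(0,\xi_1)$ with $A(\xi)=U$, and put $K=k^\xi$.

By \eqref{VA}, $K\gg U/\log U$. The primes in $(2^{-1/\xi}k,k]$ show that $U\gg K/\log K$. Thus $K=U^{1+o(1)}$. For fixed $0<\delta<1$, the primes outside $[k^{1-\delta},k^{1+\delta}]$ contribute to $A(\xi)$ at most
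\[
O\big(K^{1-\delta}\log\log k+Kk^{-(1-\xi)\delta}\big)=o(U).
\]
The same holds when $\xi$ is changed by $O(1/\log k)$. Hence, for each fixed complex $z$,
\begin{equation}\label{shift}
A(\xi+z/\log k)=(e^z+o(1))U.
\end{equation}

Let $H(s)=\sum_d(\mu*w)(d)d^{-s}$, which converges absolutely for $\sigma=\Re s>0$. Then
\begin{equation}\label{mellin}
\int_1^\infty\Delta(x)x^{-s}\,dx=\frac{(a+1)\zeta(s)H(s)}{(s+a)V}-\frac1{s-1}.
\end{equation}
This is clear for $\sigma>1$, and by \eqref{rankin} it extends to $\sigma>0$. By Lemma \ref{L1} the Euler factors of $H$ satisfy
\[
|H_p(s)-1|\le\theta_pp^{-\sigma},\qquad H_p(s)=1-\theta_pp^{-s}+O(\theta_pp^{-\sigma-r}),
\]
and $0<H_p(s)\le1$ for real $s>0$.

At $s=1-\xi$ the right side of \eqref{mellin} is therefore $O((\log k)^2)$. At $s=1-\xi-i\pi/\log k$, formula \eqref{shift} gives
\[
\log|H(s)|=-\Re A(\xi+i\pi/\log k)+O\Big(\sum_p\theta_pp^{-\sigma}(p^{-r}+p^{-\sigma})\Big)=(1+o(1))U.
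\]
Here $|\zeta(s)|\gg1$, since $\zeta$ has no zero on $[0,1]$. Writing $F(u)=\Delta(k^u)K^u$, we conclude that
\begin{equation}\label{two-int}
\int_0^\infty F(u)\,du\ll\log k,\qquad\int_0^\infty|F(u)|\,du\ge e^{(1+o(1))U}.
\end{equation}

For fixed real $z$, \eqref{rankin} and \eqref{shift} give $|F(u)|\le\exp((e^z+o(1))U-zu)$. Use $z=\log(1+\eps)$ for $u>(1+\eps)U$, and $z=\log(1-\eps)$ for $u<(1-\eps)U$. Since $t-t\log t<1$ for $t\ne1$, these two ranges contribute at most $e^{(1-c')U}$ to the integrals in \eqref{two-int}, where $c'=c'(\eps)>0$.

So on the range $|u-U|\le\eps U$, the positive and negative parts of $F$ both have integral at least $e^{(1+o(1))U}$. For each sign there is thus a $u$ in this range with $\pm F(u)\ge1$. For this $u$ we have $\pm\Delta(k^u)\ge K^{-u}=u^{-(1+o(1))u}$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{Th4}}]
Let $v_z(n)=\prod_{p\le z}\varrho^{\nu_p(n)}$, and interpret $\zeta(\infty)$ as $1$. By Buchstab's theorem \cite[Ch.\ III.6]{Te}, the number of integers up to $y$ with no prime factor up to $z$ is $(\omega(u_0)+o(1))y/\log z$ when $z\to\infty$ and $\log y/\log z\to u_0>1$. Consequently, if $\log z\sim\log k$, then
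\begin{equation}\label{buch}
\sum_{n\le x}n^av_z(n)\sim\zeta(1+r)\,\omega(u_0)\frac X{\log k}.
\end{equation}
To see this, sum over the part $s$ of $n$ composed of primes up to $z$, and use partial summation. The terms with $s>(\log x)^{2/r}$ contribute $O(X/(\log x)^2)$.

For a lower bound, take $z=k(\log x)^3$ and write
\[
G(n_1,\ldots,n_k)=\prod_j\gcd(n_j,[n_1,\ldots,n_{j-1}])^{-r}.
\]
The $j$-th factor is at least $v_z(n_j)$, unless $n_j$ shares a prime greater than $z$ with an earlier variable. This excludes $O(xk\log x/z)=O(x/(\log x)^2)$ values of $n_j$. Hence $S_k(x)^{1/k}$ is at least $1+o(1)$ times the right side of \eqref{buch}.

For an upper bound, let $\delta=(\log x)^{-3}$. Let $v$ be multiplicative, with $v(p^\nu)=\varrho^\nu+\delta$ for $p\le k$, $\nu\ge1$, and $v(p^\nu)=1$ for $p>k$. Since $G_p$ is the product of the $\varrho^{\nu_i}$ with one largest $\nu_i$ omitted,
\begin{equation}\label{sandwich}
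\prod_i\varrho^{\nu_i}\le G_p\le\delta^{-1}\prod_iv(p^{\nu_i})\qquad(p\le k).
\end{equation}
The factors $\delta^{-1}$ have product $e^{o(k)}$, and $v(n)=v_k(n)+O(\delta\log x)$ for $n\le x$. As $G_p\le1$ for $p>k$, we obtain the matching upper bound.

Finally, the factor of $C_{r,k}$ at $p>k$ lies between $(1-1/p)^k(1+k/p)$ and $1$, so these factors have product $e^{o(k)}$. By \eqref{sandwich} and Mertens' theorem, $C_{r,k}^{1/k}\sim e^{-\gamma}\zeta(1+r)/\log k$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{Th5}}]
Put $s=-r$, fix a small $\xi>0$, and let $\beta=1-s-\xi$. For a prime $p$, let $J\ge0$ be a random integer such that $J\ge\nu$ has probability $p^{-s\nu}$. Put $v_J(\nu)=p^{s\nu}\1_{0\le\nu\le J}$ and $h_J(\nu)=v_J(\nu)-v_J(\nu-1)$. Then $G_p=\E\prod_iv_J(\nu_i)$. Hence $G$ is the convolution, in $k$ variables, of the constant $1$ with the multiplicative function whose local values are $\E\prod_ih_J(\nu_i)$. Let
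\[
B_J=\sum_{\nu\ge0}\frac{h_J(\nu)}{p^\nu}=\Big(1-\frac1p\Big)\sum_{\nu=0}^Jp^{(s-1)\nu},\qquad z_J=\sum_{\nu\ge1}\frac{|h_J(\nu)|}{p^{(1-\xi)\nu}}.
\]
Then $|B_J-1|\le z_J\ll p^{-\beta}$, $\E z_J^2\ll p^{-s-2\beta}$, and $\E h_J(\nu)=0$ for $\nu\ge1$. In particular $\E B_J=1$, and the factor of $C_{r,k}$ at $p$ is $\E B_J^k\ge1$.

Insert $\sum_{n\le t}n^a=(1+O(t^{-\xi}))t^{a+1}/(a+1)$, valid for all $t>0$, in each variable of the convolution. Group the terms by the number $m$ of error factors, and sum exactly over the other $k-m$ variables. This gives
\[
|R_k(x)-1|\le\sum_{m=1}^k\binom km(Cx^{-\xi})^m\prod_pN_{p,m},
\]
where
\[
N_{p,m}=\frac1{\E B_J^k}\sum_{\nu_1,\ldots,\nu_m\ge0}\frac{\big|\E\big(B_J^{k-m}h_J(\nu_1)\cdots h_J(\nu_m)\big)\big|}{p^{(1-\xi)(\nu_1+\cdots+\nu_m)}}.
\]
The rearrangement is justified by the bounds below with $m=k$.

For every $p$ we have $N_{p,m}\le\sup_J((1+z_J)/B_J)^m\le\exp(Cmp^{-\beta})$. If $p>P:=k^{1/\beta}$, then $kz_J\ll1$, and $N_{p,m}\le1+O(mk\,\E z_J^2)$. Indeed, for the term with all $\nu_i=0$ we use
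\[
B_J^{k-m}-B_J^k=-m(B_J-1)+O(mkz_J^2).
\]
In the terms with one nonzero $\nu_i$ we may replace $B_J^{k-m}$ by $B_J^{k-m}-1\ll kz_J$. The remaining terms contribute $O(m^2\E z_J^2)$.

As $s+2\beta>1$, we get $\prod_pN_{p,m}\le\exp(CmP^{1-\beta})$. If $k\le(\log x)^{(1-s)/s-\eps}$ and $\xi$ is small enough, then $P^{1-\beta}=k^{(s+\xi)/(1-s-\xi)}=o(\log x)$. Therefore $R_k(x)\to1$.

In the other direction, define $Q$ by $Q^{1-s}=k/(\log k)^2$. For large $k$ and $Q/2<p\le Q$ we have $\E B_J^k\ge p^{-s}B_1^k\ge2$. Hence $k^{-1}\log C_{r,k}\ge k^{s/(1-s)-o(1)}$. If $k\ge(\log x)^{(1-s)/s+\eps}$, then $C_{r,k}^{1/k}$ eventually exceeds every fixed power of $x$. Since $G\le x^{sk}$, we obtain $R_k(x)\le(Cx^s)^k/C_{r,k}\to0$.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{Cor1}}]
If $k=\cL(x)^{b+o(1)}$, then $u^u=\cL(x)^{1/(2b)+o(1)}$, and $u^u$ increases as $k$ decreases. So for small $\eps$ we have $kE_1^{1-\eps}\to0$ when $b<1/\sqrt2$, and $kE_2^{1-\eps}\to0$ when $b<1$. Parts (i) and (iii) follow from Theorem \ref{Th2}.

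For (ii), fix $1/\sqrt2<b'<\min(b,1)$. Apply Theorem \ref{Th3} with $k=\lfloor\cL(y)^{b'}\rfloor$ and small $\eps$. At the resulting points $x$ we have $k\le\cL(x)^{b''}$ for some fixed $b''<\min(b,1)$, and $k\Delta(x)\to\pm\infty$. By (iii), $R_k(x)\sim(1+\Delta(x))^k$ there.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{Cor2}}]
If $k=(\log x)^{A+o(1)}$, then $u^u=x^{1/A+o(1)}$. The upper bound therefore follows from Corollary \ref{Cor1}(i). No exponent greater than $1$ is possible, since $S_k(x)$ is constant between consecutive integers.

Let $1<A'<A$, and apply Theorem \ref{Th3} with $k=\lfloor(\log y)^{A'}\rfloor$ and small $\eps$. At the resulting points $|\Delta(x)|\ge x^{-1/A'-2\eps}$, whereas $E_2=x^{-\min(1,2/A')+o(1)}$. Theorem \ref{Th2} then gives $R_k(x)-1\sim k\Delta(x)$. Letting $\eps\to0$ and $A'\to A$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

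\bibitem{AKM} G.~Alsmeyer, Z.~Kabluchko and A.~Marynych, Limit theorems for the least common multiple of a random set of integers, {\it Trans. Amer. Math. Soc.} {\bf 372} (2019), 4585--4603.

\bibitem{RH} J.~Arias de Reyna and R.~Heyman, Counting tuples restricted by pairwise coprimality conditions, {\it J. Integer Seq.} {\bf 18} (2015), Article 15.10.4.

\bibitem{BMR} A.~Bostan, A.~Marynych and K.~Raschel, On the least common multiple of several random integers, {\it J. Number Theory} {\bf 204} (2019), 113--133.

\bibitem{BIM} D.~Buraczewski, A.~Iksanov and A.~Marynych, Central limit theorem for the least common multiple of a uniformly sampled $m$-tuple of integers, {\it J. Number Theory} {\bf 233} (2022), 301--336.

\bibitem{CC} M.~Chertkov and V.~Y.~Chernyak, Loop series for discrete statistical models on graphs, {\it J. Stat. Mech.} (2006), P06009.

\bibitem{CRSZ} J.~Cilleruelo, J.~Ru\'e, P.~\v Sarka and A.~Zumalac\'arregui, The least common multiple of random sets of positive integers, {\it J. Number Theory} {\bf 144} (2014), 92--104.

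\bibitem{DE} P.~Diaconis and P.~Erd\H os, On the distribution of the greatest common divisor, in {\it A Festschrift for Herman Rubin}, IMS Lecture Notes Monogr. Ser. {\bf 45} (2004), 56--61.

\bibitem{FGHM} J.~Friedlander, A.~Granville, A.~Hildebrand and H.~Maier, Oscillation theorems for primes in arithmetic progressions and for sifting functions, {\it J. Amer. Math. Soc.} {\bf 4} (1991), 25--86.

\bibitem{GS} A.~Granville and K.~Soundararajan, An uncertainty principle for arithmetic sequences, {\it Ann. of Math.} {\bf 165} (2007), 593--635.

\bibitem{HT} T.~Hilberdink and L.~T\'oth, On the average value of the least common multiple of $k$ positive integers, {\it J. Number Theory} {\bf 169} (2016), 327--341.

\bibitem{IK} H.~Iwaniec and E.~Kowalski, {\it Analytic Number Theory}, Amer. Math. Soc., 2004.

\bibitem{K} S.~Kim, On the distribution of lcm of $k$-tuples and related problems, arXiv:2102.05480.

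\bibitem{M} H.~Maier, Primes in short intervals, {\it Michigan Math. J.} {\bf 32} (1985), 221--225.

\bibitem{Te} G.~Tenenbaum, {\it Introduction to Analytic and Probabilistic Number Theory}, 3rd ed., Amer. Math. Soc., 2015.

\bibitem{T} L.~T\'oth, The probability that $k$ positive integers are pairwise relatively prime, {\it Fibonacci Quart.} {\bf 40} (2002), 13--18.

\end{thebibliography}
\end{document}
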